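\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain} \newtheorem{thm}{Theorem} \newtheorem{prop}{Proposition}
\theoremstyle{definition} \newtheorem{rem}{Remark}
\newcommand{\divH}{\operatorname{div}_H}
\title[Single exponential bounds via the vertical velocity]{A short proof of single exponential $H^1$-bounds for the primitive equations via the vertical velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study strong solutions of the three dimensional viscous primitive equations in a horizontally periodic box, with a Neumann or a Dirichlet condition on the bottom.
Kashiwabara recently obtained a uniform-in-time $H^1$-bound whose only exponential factor is $\exp(C\|a\|_{L^2}^2)$, for initial data $a \in H^1$ with $\partial_z a \in L^3$.
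We give a short proof that covers both boundary conditions at once and does not need the assumption $\partial_z a \in L^3$.
It rests on an $L^2$-energy estimate for the vertical velocity, in which the most singular nonlinear term cancels.
\end{abstract}
\maketitle

\section{Introduction}
The primitive equations model large-scale motion of the ocean and the atmosphere under hydrostatic balance.
Let $G = (0,1)^2$ and $\Omega = G \times (-h, 0)$, with coordinates $(x_1, x_2, x_3) = (x, y, z)$.
Without temperature and salinity, the equations for the velocity $u = (v, w) \in \mathbb R^2 \times \mathbb R$ and the pressure $\pi$ read
\begin{equation} \label{PE}
\begin{aligned}
	\partial_t v + u \cdot \nabla v - \Delta v + \nabla_H \pi &= 0 && \text{in } \Omega \times (0, T), \\
	\partial_z \pi = 0, \qquad \operatorname{div} u &= 0 && \text{in } \Omega \times (0, T), \\
	v|_{t=0} &= a && \text{in } \Omega.
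\end{aligned}
\end{equation}
The subscript $H$ marks operators in the horizontal variables $(x,y)$, and we write $v_z = \partial_z v$.
All functions, including the elements of Sobolev spaces, are periodic in $x$ and $y$.
On the top $\Gamma_u = G \times \{0\}$ and the bottom $\Gamma_b = G \times \{-h\}$ we require
\begin{equation} \label{BC}
	w = 0 \ \text{ on } \Gamma_u \cup \Gamma_b, \qquad v_z = 0 \ \text{ on } \Gamma_u,
\end{equation}
together with one of the conditions
\begin{equation} \label{bottom}
	v_z = 0 \ \text{ on } \Gamma_b \quad \text{(Neumann case)}, \qquad\qquad v = 0 \ \text{ on } \Gamma_b \quad \text{(Dirichlet case)}.
\end{equation}
Incompressibility and \eqref{BC} give
\begin{equation} \label{w}
	w = \int_z^0 \divH v \, d\zeta, \qquad \divH \bar v = 0, \qquad \text{where } \bar v := \frac1h \int_{-h}^0 v \, dz.
\end{equation}

By a \emph{strong solution} we mean a solution with
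\begin{equation} \label{class}
	v \in H^1(0, T; L^2(\Omega)) \cap L^2(0, T; H^2(\Omega)) \subset C([0,T]; H^1(\Omega)), \qquad \pi \in L^2(0, T; H^1(G)).
\end{equation}
The local theory of such solutions goes back to \cite{GMR01}, and the global theory to Cao and Titi \cite{CaTi07} and, for Dirichlet conditions, to Kukavica and Ziane \cite{KuZi07}.
In the present setting a unique strong solution exists for every $T>0$ if $a \in H^1(\Omega)$, $\divH \bar a = 0$ and, in the Dirichlet case, $a|_{\Gamma_b} = 0$; see \cite{HiKa16, GGHHK20}.
No estimate from these papers is assumed below.

Our concern is how the $H^1$-bound depends on $a$.
The bounds in \cite{CaTi07, HiKa16, LiTi19} are at least double exponential.
The reason is easy to see in the argument of Li and Titi \cite[Section 3]{LiTi19}.
They obtain single exponential bounds for $v$ in $L^4(\Omega)$ and for $v_z$ in $L^2(\Omega)$.
The latter bound then enters the exponent when the Gronwall inequality is applied to $\|\nabla v\|_{L^2(\Omega)}^2$.

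Kashiwabara \cite[Theorem 1]{Ka26} removed the second exponential.
Assuming in addition that $a_z \in L^3(\Omega)$, he bounded the left-hand side of \eqref{main} below by $B(a) \exp(C\|a\|_{L^2(\Omega)}^2)$, with $B(a)$ polynomial in $\|a\|_{H^1(\Omega)}$ and $\|a_z\|_{L^3(\Omega)}$.
His proof estimates the pair $(v, v_z)$ first in $L^4 \times L^2$ and then in $L^6 \times L^3$, and it treats the two boundary conditions separately.
The Dirichlet case uses a splitting of the pressure together with Calder\'on--Zygmund and trace inequalities in $L^q$.
The Neumann case uses the equation for $v - \bar v$.

We give one argument for both cases, which needs neither the $L^6 \times L^3$ estimate nor these tools.
It proves the following stronger statement.

\begin{thm} \label{thm}
Let $a \in H^1(\Omega)$, and let $v$ be a strong solution of \eqref{PE}--\eqref{BC} with either condition in \eqref{bottom}. Then
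\begin{equation} \label{main}
	\|v(t)\|_{H^1(\Omega)}^2 + \int_0^t \|\nabla^2 v\|_{L^2(\Omega)}^2 \, ds \le C \big(1 + \|a\|_{H^1(\Omega)}\big)^{12} e^{C \|a\|_{L^2(\Omega)}^2} \qquad \forall t \in [0, T],
\end{equation}
where $C$ depends only on $\Omega$.
\end{thm}

\begin{rem}
(i) Theorem \ref{thm} contains \cite[Theorem 1]{Ka26}, with $B(a) = C(1 + \|a\|_{H^1(\Omega)})^{12}$.

(ii) The right-hand side does not involve $T$, so \eqref{main} holds for the global solution on $[0, \infty)$.
\end{rem}

The theorem follows in a few lines from the next estimate, whose essential feature is the term $\nabla w$.

\begin{prop} \label{prop}
Under the assumptions of Theorem \ref{thm}, for all $t \in [0,T]$,
\begin{multline*}
	\|v(t)\|_{L^4(\Omega)}^4 + \|v_z(t)\|_{L^2(\Omega)}^2 + \|w(t)\|_{L^2(\Omega)}^2 \\
	+ \int_0^t \Big( \big\| |v| |\nabla v| \big\|_{L^2(\Omega)}^2 + \|\nabla v_z\|_{L^2(\Omega)}^2 + \|\nabla w\|_{L^2(\Omega)}^2 \Big) ds \le K,
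\end{multline*}
where $K := C (1 + \|a\|_{H^1(\Omega)})^4 \exp(C \|a\|_{L^2(\Omega)}^2)$ and $C \ge 1$ depends only on $\Omega$.
\end{prop}

By \eqref{w}, $w$ has as many horizontal derivatives as $\nabla_H v$.
It can nevertheless be estimated \emph{before} $\nabla_H v$.
Indeed, vertical integration turns the difficult term $\partial_z(wv)$ into $wv$, and this drops out of the energy identity for $w$; see \eqref{cancel}.
Once $\nabla w$ is under control, the differential inequality for $\|\nabla_H v\|_{L^2(\Omega)}^2$ is sublinear and can simply be integrated.
The Gronwall inequality is therefore used only once.
We prove the proposition in Section \ref{sec2} and the theorem in Section \ref{sec3}.

Several ingredients come from earlier work.
Estimating $v$ itself in $L^q$ by means of a pressure bound follows \cite{KuZi07, CLT16, LiTi19}.
Coupling this with the $L^2$-estimate of $v_z$ to absorb the bottom stress follows \cite{KuZi07, HiKa16} and, most closely, \cite[Section 3.1]{Ka26}.
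Anisotropic estimates like those of Section \ref{sec3} are standard in this subject \cite{GMR01, CaTi07}.
The parabolic equation for $w$ appears in \cite{FGHHKW20} (see also \cite{FGK21}), where it serves to deduce regularity of $w$ from the already known regularity of $v$.
What we add is its use, through \eqref{cancel}, as a step towards the $H^1$-bound.

From now on $\|\cdot\|$ and $(\cdot, \cdot)$ are the norm and the inner product of $L^2(\Omega)$, also for functions independent of $z$.
We write $\partial_j = \partial/\partial x_j$ and $L^p_z L^q_{xy} = L^p(-h, 0; L^q(G))$.
Constants $C$ depend only on $\Omega$.
Besides $H^1(\Omega) \hookrightarrow L^6(\Omega)$, we use three classical inequalities:
\begin{align}
	\|f - \textstyle\int_G f\|_{L^2(G)} &\le C \|\nabla_H f\|_{L^1(G)} && \text{if } f \in W^{1,1}(G), \label{Sob} \\
	\sup\nolimits_{-h \le z \le 0} \|f(\cdot, z)\|_{L^2(G)}^2 &\le 2 \|f\| \|f_z\| && \text{if } f, f_z \in L^2(\Omega), \ f|_{\Gamma_u} = 0, \label{Agm} \\
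	\|f\|_{L^2_z L^4_{xy}}^2 &\le C \|f\| \|\nabla f\| && \text{if } f \in H^1(\Omega), \text{ and } f|_{\Gamma_u} = 0 \text{ or } \textstyle\int_\Omega f = 0. \label{Lad}
\end{align}
The first is the two dimensional Sobolev--Poincar\'e inequality.
The second comes from integrating $\partial_z |f|^2$, and it implies $\|f\| \le 2h \|f_z\|$.
For the third, integrate Ladyzhenskaya's inequality $\|f\|_{L^4(G)}^2 \le C \|f\|_{L^2(G)} \|f\|_{H^1(G)}$ in $z$ and apply the Cauchy--Schwarz and Poincar\'e inequalities.

\section{Proof of Proposition \ref{prop}} \label{sec2}
We abbreviate the dissipation terms by
\begin{equation*}
	Q := \big\| |v| |\nabla v| \big\|, \qquad P := \big( \|\nabla v_z\|^2 + \|\nabla w\|^2 \big)^{1/2}.
\end{equation*}
All computations are valid in the class \eqref{class}; see Remark \ref{reg}.
Testing \eqref{PE} with $v$ gives the energy equality
\begin{equation} \label{energy}
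	\|v(t)\|^2 + 2\int_0^t \|\nabla v\|^2 \, ds = \|a\|^2.
\end{equation}

\subsection{Step 1: estimates for $\nabla_H \pi$ and $w$ in $L^2(\Omega)$}
Write $u \cdot \nabla v = \divH (v \otimes v) + \partial_z (wv)$ and integrate the momentum equation over $(z, 0)$.
Since $w$ and $v_z$ vanish on $\Gamma_u$, the function $V := \int_z^0 v \, d\zeta$ satisfies
\begin{equation} \label{V}
	\partial_t V - \Delta_H V + v_z = wv - R, \qquad R := \int_z^0 \big( \divH (v \otimes v) + \nabla_H \pi \big) \, d\zeta.
\end{equation}
At $z = -h$ this reads
\begin{equation*}
	h (\partial_t - \Delta_H) \bar v + h \nabla_H \pi = - v_z|_{\Gamma_b} - \int_{-h}^0 \divH (v \otimes v) \, dz.
\end{equation*}
The two terms on the left are orthogonal in $L^2(G)$ because $\divH \bar v = 0$.
Applying \eqref{Agm} to $v_z$, we get
\begin{equation} \label{pressure}
	\|\nabla_H \pi\|^2 \le C \big( Q^2 + \|v_z\| P \big) \le C (Q^2 + P^2).
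\end{equation}

Next we apply $\divH$ to \eqref{V}. As $\divH V = w$ and $\divH v_z = -\partial_z^2 w$, we obtain
\begin{equation} \label{weq}
	\partial_t w - \Delta w = \divH (wv - R).
\end{equation}
We test this equation with $w$, which vanishes on $\Gamma_u \cup \Gamma_b$. The term $wv$ contributes nothing:
\begin{equation} \label{cancel}
	-(wv, \nabla_H w) = \frac12 \int_\Omega w^2 \divH v = -\frac16 \int_\Omega \partial_z (w^3) = 0.
\end{equation}
Thus $\frac12 \frac{d}{dt} \|w\|^2 + \|\nabla w\|^2 = (R, \nabla_H w)$.
Since $\|R\| \le C (Q + \|\nabla_H \pi\|)$, Young's inequality gives
\begin{equation} \label{west}
	\frac{d}{dt} \|w\|^2 + \frac32 \|\nabla w\|^2 \le C \big( Q^2 + \|\nabla_H \pi\|^2 \big).
\end{equation}

\subsection{Step 2: estimates for $\partial_j v$ in $L^2(\Omega)$}
Let $j \in \{1, 2, 3\}$. We test \eqref{PE} with $-\partial_j^2 v$ and integrate by parts, leaving the pressure term as it is.
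There are no boundary terms, because on each of $\Gamma_u$ and $\Gamma_b$ either $v_z = 0$ or $u = 0$.
Using $(u \cdot \nabla \partial_j v, \partial_j v) = 0$, we find
\begin{equation*}
	\frac12 \frac{d}{dt} \|\partial_j v\|^2 + \|\nabla \partial_j v\|^2 = (\nabla_H \pi, \partial_j^2 v) - (\partial_j v \cdot \nabla_H v, \partial_j v) - I_j,
	\qquad I_j := \big( (\partial_j w) v_z, \partial_j v \big).
\end{equation*}
A horizontal integration by parts shows that
\begin{equation*}
	- (\partial_j v \cdot \nabla_H v, \partial_j v) = \big( v, \divH (\partial_j v \otimes \partial_j v) \big) \le C Q \|\nabla \partial_j v\|.
\end{equation*}
Hence, by Young's inequality,
\begin{equation} \label{dj}
	\frac{d}{dt} \|\partial_j v\|^2 + \frac32 \|\nabla \partial_j v\|^2 \le C \big( Q^2 + \|\nabla_H \pi\|^2 \big) + 2 |I_j| \qquad (j = 1, 2, 3).
\end{equation}
The cases $j = 1, 2$ are kept for Section \ref{sec3}. For $j = 3$ we have
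\begin{equation*}
	|I_3| = \big| (\divH v, |v_z|^2) \big| = 2 \big| (v \cdot \nabla_H v_z, v_z) \big| \le 2 Q P.
\end{equation*}
Now add \eqref{west} to \eqref{dj} with $j = 3$ and insert the first bound in \eqref{pressure}.
The right-hand side is then at most $C(Q^2 + \|v_z\| P + QP)$.
Absorbing $\frac12 P^2$, we obtain a constant $C_0 = C_0(\Omega)$ such that
\begin{equation} \label{Z}
	\frac{d}{dt} \big( \|v_z\|^2 + \|w\|^2 \big) + P^2 \le C_0 \big( Q^2 + \|\nabla v\|^2 \big).
\end{equation}

\subsection{Step 3: estimate for $v$ in $L^4(\Omega)$}
Testing \eqref{PE} with $|v|^2 v$ eliminates the convection term and gives
\begin{equation*}
	\frac14 \frac{d}{dt} \|v\|_{L^4(\Omega)}^4 + Q^2 \le - (\nabla_H \pi, |v|^2 v).
\end{equation*}
By periodicity $\int_G \nabla_H \pi = 0$, so for each $z$ we may subtract from $|v|^2 v$ its mean over $G$.
Since $\pi$ does not depend on $z$, \eqref{Sob} and \eqref{pressure} yield
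\begin{equation} \label{L4}
	\frac14 \frac{d}{dt} \|v\|_{L^4(\Omega)}^4 + Q^2 \le C \|\nabla_H \pi\| \int_\Omega |v|^2 |\nabla_H v| \le C (P + Q) \|v\|_{L^4(\Omega)}^2 \|\nabla v\|.
\end{equation}
We add $C_0 + 1$ times \eqref{L4} to \eqref{Z}. The function
\begin{equation*}
	Y := 1 + \frac{C_0 + 1}{4} \|v\|_{L^4(\Omega)}^4 + \|v_z\|^2 + \|w\|^2
\end{equation*}
then satisfies
\begin{equation*}
	\frac{dY}{dt} + P^2 + Q^2 \le C (P + Q) \|\nabla v\| Y^{1/2} + C_0 \|\nabla v\|^2 \le \frac12 (P^2 + Q^2) + C \|\nabla v\|^2 Y.
\end{equation*}
By the Gronwall inequality and \eqref{energy},
\begin{equation*}
	Y(t) + \frac12 \int_0^t (P^2 + Q^2) \, ds \le Y(0) \exp \Big( C \int_0^t \|\nabla v\|^2 \, ds \Big) \le Y(0) e^{C \|a\|^2}.
\end{equation*}
Finally, $\|w(0)\| \le h \|\divH a\|$ by \eqref{w}, so $Y(0) \le C (1 + \|a\|_{H^1(\Omega)})^4$.
This proves Proposition \ref{prop}. \qed

\begin{rem} \label{reg}
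No smoothness beyond \eqref{class} has been used.
In that class $P, Q \in L^2(0,T)$, and the identities
\begin{equation*}
	\frac{d}{dt} \|\partial_j v\|^2 = -2 (\partial_t v, \partial_j^2 v), \qquad
	\frac{d}{dt} \|v\|_{L^4(\Omega)}^4 = 4 (\partial_t v, |v|^2 v), \qquad
	(\Delta v, \partial_j^2 v) = \|\nabla \partial_j v\|^2
\end{equation*}
follow by mollifying $v$ in $(x, y, t)$, which preserves the boundary conditions.
For almost every $t$ we have $v \in L^\infty(\Omega)$ and $u, \nabla v \in H^1(\Omega)$.
A product of three $H^1(\Omega)$-functions lies in $W^{1,1}(\Omega)$, and this justifies the integrations by parts in the nonlinear terms.
Lastly, \eqref{w} gives $w \in L^2(0, T; X) \cap H^1(0, T; X')$ with $X = \{ f \in H^1(\Omega) : f|_{\Gamma_u \cup \Gamma_b} = 0 \}$.
Thus \eqref{weq} holds in $X'$, and $\frac{d}{dt} \|w\|^2 = 2 \langle \partial_t w, w \rangle$ by the Lions--Magenes lemma.
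\end{rem}

\section{Proof of Theorem \ref{thm}} \label{sec3}
In view of \eqref{energy} and Proposition \ref{prop}, it remains to estimate $\partial_j v$ for $j = 1, 2$.
By \eqref{w}, the function $\partial_j w$ vanishes on $\Gamma_u$, and $\|\partial_z \partial_j w\| = \|\divH \partial_j v\| \le C \|\nabla \partial_j v\|$.
Moreover, $v_z$ vanishes on $\Gamma_u$, and $\partial_j v$ has mean zero by periodicity.
H\"older's inequality, \eqref{Agm} and \eqref{Lad} therefore give
\begin{align*}
	|I_j| &\le \|\partial_j w\|_{L^\infty_z L^2_{xy}} \|v_z\|_{L^2_z L^4_{xy}} \|\partial_j v\|_{L^2_z L^4_{xy}} \\
	&\le C \big( P \|\nabla \partial_j v\| \big)^{1/2} \big( \|v_z\| P \big)^{1/2} \big( \|\partial_j v\| \|\nabla \partial_j v\| \big)^{1/2} \\
	&\le \frac14 \|\nabla \partial_j v\|^2 + C P^2 \|v_z\| \|\partial_j v\|.
\end{align*}
We insert this into \eqref{dj} and use \eqref{pressure} and $\|v_z\| \le K^{1/2}$ to obtain
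\begin{equation} \label{sublinear}
	\frac{d}{dt} \|\partial_j v\|^2 + \|\nabla \partial_j v\|^2 \le C (P^2 + Q^2) \big( 1 + K^{1/2} \|\partial_j v\| \big).
\end{equation}
The quantity
\begin{equation*}
	M_j := \max_{0 \le t \le T} \Big( \|\partial_j v(t)\|^2 + \int_0^t \|\nabla \partial_j v\|^2 \, ds \Big)
\end{equation*}
is finite by \eqref{class}, and $\int_0^T (P^2 + Q^2) \, ds \le K$ by Proposition \ref{prop}.
Integrating \eqref{sublinear} and recalling $K \ge 1$, we find
\begin{equation*}
	M_j \le \|\partial_j a\|^2 + C K + C K^{3/2} M_j^{1/2} \le \frac12 M_j + \|\partial_j a\|^2 + C K^3.
\end{equation*}
Since $\|a\|_{H^1(\Omega)}^2 \le K$, it follows that $M_j \le C K^3$.
The left-hand side of \eqref{main} is thus at most
\begin{equation*}
	\|a\|^2 + K + M_1 + M_2 \le C K^3,
\end{equation*}
and the definition of $K$ gives \eqref{main}. \qed

\begin{thebibliography}{99}
\bibitem{CLT16} C. Cao, J. Li, and E. S. Titi, \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math. 69 (2016), 1492--1531.

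\bibitem{CaTi07} C. Cao and E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007), 245--267.

\bibitem{FGHHKW20} K. Furukawa, Y. Giga, M. Hieber, A. Hussein, T. Kashiwabara, and M. Wrona, \emph{Rigorous justification of the hydrostatic approximation for the primitive equations by scaled Navier--Stokes equations}, Nonlinearity 33 (2020), 6502--6516; arXiv:1808.02410.

\bibitem{FGK21} K. Furukawa, Y. Giga, and T. Kashiwabara, \emph{The hydrostatic approximation for the primitive equations by the scaled Navier--Stokes equations under the no-slip boundary condition}, J. Evol. Equ. 21 (2021), 3331--3373.

\bibitem{GGHHK20} Y. Giga, M. Gries, M. Hieber, A. Hussein, and T. Kashiwabara, \emph{Analyticity of solutions to the primitive equations}, Math. Nachr. 293 (2020), 284--304.

\bibitem{GMR01} F. Guill\'en-Gonz\'alez, N. Masmoudi, and M. A. Rodr\'iguez-Bellido, \emph{Anisotropic estimates and strong solutions of the primitive equations}, Differential Integral Equations 14 (2001), 1381--1408.

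\bibitem{HiKa16} M. Hieber and T. Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. 221 (2016), 1077--1115.

\bibitem{Ka26} T. Kashiwabara, \emph{Single exponential $H^1$-upper bounds for the primitive equations}, arXiv:2601.09183 (2026).

\bibitem{KuZi07} I. Kukavica and M. Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity 20 (2007), 2739--2753.

\bibitem{LiTi19} J. Li and E. S. Titi, \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl. 124 (2019), 30--58; arXiv:1706.08885.
\end{thebibliography}
\end{document}
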